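# A short proof of the limit laws for random k-circulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Mitra and Sen found the limiting spectral distribution of a random $k$-circulant matrix when $k^g\equiv\pm1\pmod n$. We prove their theorem in about a page, for both signs at once and under a weaker moment assumption. The proof uses only the classical one-dimensional central limit theorem and the Cramér–Wold device. We also give short proofs of the two other limit theorems in their paper.

## 1. Introduction

Let $a_0,a_1,\dots$ be independent real random variables with mean $0$ and variance $1$. For a positive integer $k=k(n)$, the normalized $k$-circulant is
$$M_n=n^{-1/2}\,(a_{j-ki})_{i,j\in\mathbb Z_n},$$
with subscripts reduced modulo $n$. Let $\mu_n$ be the empirical distribution of its eigenvalues, counted with algebraic multiplicity. Limits are taken along any sequence $n\to\infty$ on which the hypotheses hold.

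Write $\mu(f)=\int f\,d\mu$. We say that $\mu_n\to\nu$ *weakly in probability* if $\mu_n(f)\to\nu(f)$ in probability for every bounded continuous $f:\mathbb C\to\mathbb R$. It is equivalent to test only bounded Lipschitz $f$.

Let $E_1,E_2,\dots$ be independent exponential variables of mean $1$. For $g\ge1$ and $\varepsilon=\pm1$, let $\nu_{g,\varepsilon}$ be the law of
$$U\,(E_1\cdots E_g)^{1/(2g)},$$
where $U$ is independent of the $E_j$. It is uniform on the unit circle if $\varepsilon=1$, and uniform on the $2g$-th roots of unity if $\varepsilon=-1$.

Bose, Mitra and Sen [1] assume that
$$\sup_n\frac1n\sum_{l<n}\mathbb E|a_l|^{2+\delta}<\infty\quad\text{for some }\delta>0. \tag{M}$$
We need only Lindeberg's condition,
$$\frac1n\sum_{l<n}\mathbb E\big[a_l^2;\ |a_l|>\eta\sqrt n\,\big]\to0\quad\text{for every }\eta>0. \tag{L}$$
Under (M), the expression in (L) is $O(n^{-\delta/2})$. Condition (L) also holds for every i.i.d. input of variance $1$.

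**Theorem 1.** *Assume (L), and fix $g\ge1$ and $\varepsilon=\pm1$. Suppose that $k^g=\varepsilon+sn$ for an integer $s=s(n)$. If $g\ge2$, suppose also that $k\ge2$ and $s=o(n^{p-1})$, where $p$ is the least prime factor of $g$. Then $\mu_n\to\nu_{g,\varepsilon}$ weakly in probability.*

Under (M), this is the main result of [1] (Theorems 2 and 3; we use the arXiv numbering). The condition $k\ge2$ is implicit there. It excludes only the ordinary circulant, $k=1$ and $s=0$, whose limit is $\nu_{1,1}$.

### Previous work

The case $g=1$ goes back to Freedman and Lane [2] and Bose and Mitra [3]. Meckes [4] treated $k=1$ under (L), by a second-moment argument with a quantitative multivariate central limit theorem. The eigenvalues of a general $k$-circulant were found by Zhou [5]. Dependent inputs are treated in [6], and [7] is a monograph on the subject.

For general $g$, the simplest proof I know of is the original one. It uses:

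- five lemmas on the arithmetic of orbits, including an inclusion–exclusion formula and a bound on $\gcd(k^b\pm1,k^c\pm1)$;
- a further count of self-conjugate orbits when $\varepsilon=1$;
- a separate treatment of Gaussian input;
- a multivariate Berry–Esseen bound for arbitrary Borel sets, due to Bhattacharya and Ranga Rao;
- a truncation and compactness argument for neighbourhoods of the boundaries of non-convex sets.

The variance estimate and the case $\varepsilon=1$ are only sketched in [1].

### What is new

We keep the Fourier reduction of [1, 5] and the second-moment scheme of [3, 4], and prove what we need of both. Two observations remove all five ingredients above.

1. **Let $k$ act on the pairs $\{t,-t\}$.** For either sign, the period of a pair divides $g$. Short orbits and unwanted conjugations then become a single exception, which is counted in one line.
2. **Average the test function over all $h$-th roots.** The average is bounded and continuous, so ordinary convergence in distribution suffices. No branch of the root, boundary estimate or rate of convergence is needed.

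Section 2 is the entire proof of Theorem 1. Section 3 records what the same proof gives without the growth condition on $s$. Section 4 proves the remaining two limit theorems of [1].

## 2. Proof of Theorem 1

The hypothesis implies $\gcd(k,n)=1$. Fix a bounded continuous $f:\mathbb C\to\mathbb R$. For $h\ge1$ put
$$f_h(w)=\frac1h\sum_{z^h=w}f(z),$$
counting roots with multiplicity. The multiset of roots depends continuously on $w$, so $f_h$ is continuous, and $|f_h|\le\|f\|_\infty$.

### Step 1. The eigenvalues

Let $\omega=e^{2\pi\mathrm i/n}$. For $t\in\mathbb Z_n$ put
$$v_t=(\omega^{tj})_{j\in\mathbb Z_n},\qquad \lambda_t=n^{-1/2}\sum_{l<n}a_l\omega^{tl}.$$
The $v_t$ form a basis of $\mathbb C^n$, and the substitution $j=ki+l$ gives $M_nv_t=\lambda_tv_{kt}$.

Thus $M_n$ has one block for each orbit $O$ of the permutation $t\mapsto kt$. This block is a weighted cyclic shift, so its characteristic polynomial is
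$$z^{|O|}-\prod_{x\in O}\lambda_x. \tag{1}$$
Writing $O_t$ for the orbit of $t$, we obtain
$$\mu_n(f)=\frac1n\sum_{t\in\mathbb Z_n}Y_t,\qquad Y_t=f_{|O_t|}\Big(\prod_{x\in O_t}\lambda_x\Big). \tag{2}$$

### Step 2. Almost every frequency is regular

Call $t$ *regular* if $k^gt=\varepsilon t$ and the $2g$ residues listed in
$$B_t=\{\pm t,\ \pm kt,\ \dots,\ \pm k^{g-1}t\}$$
are distinct. Let $T=T_{g,\varepsilon}$ be the set of regular $t$. We claim that $|T|=n-o(n)$.

Discard the at most two $t$ with $2t=0$. Since $k^g\equiv\varepsilon\pmod n$, the least period $d$ of the pair $\{t,-t\}$ under multiplication by $k$ divides $g$. If $d=g$, then $t$ is regular. This settles the case $g=1$.

If $d<g$, then $d\le g/p$, and $t$ solves one of the congruences $(k^d\pm1)t\equiv0\pmod n$. For $m\ge1$, the congruence $mt\equiv0\pmod n$ has $\gcd(m,n)\le m$ solutions. Hence
$$n-|T|\le2+\sum_{1\le d\le g/p}2k^d\le 2+g\,(sn+\varepsilon)^{1/p}=o(n). \tag{3}$$

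### Step 3. Distinct frequencies are asymptotically independent

Let $Z_1,Z_2,\dots$ be independent standard complex Gaussians. Thus $Z_j=\sqrt{E_j}\,e^{\mathrm i\theta_j}$, with independent uniform phases $\theta_j$.

**Lemma.** *Fix $m$. Let $t_1,\dots,t_m\in\mathbb Z_n$ depend on $n$ in any way such that the $2m$ residues $\pm t_j$ are distinct. Then $(\lambda_{t_1},\dots,\lambda_{t_m})$ converges in distribution to $(Z_1,\dots,Z_m)$. For Gaussian input, the two vectors have the same law for each $n$.*

*Proof.* Fix $c_1,\dots,c_m\in\mathbb C$, not all zero. Then
$$\operatorname{Re}\sum_jc_j\lambda_{t_j}=n^{-1/2}\sum_{l<n}w_la_l,\qquad w_l=\frac12\sum_j\big(c_j\omega^{t_jl}+\bar c_j\omega^{-t_jl}\big).$$
The $2m$ characters here are distinct, hence orthogonal. So the sum has variance $\frac1n\sum_lw_l^2=\frac12\sum_j|c_j|^2$, which is also the variance of $\operatorname{Re}\sum_jc_jZ_j$.

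Since $|w_l|\le\sum_j|c_j|$, the summands satisfy Lindeberg's condition by (L). Lindeberg's central limit theorem and the Cramér–Wold device give the convergence. For Gaussian input, each such sum is exactly Gaussian. ∎

### Step 4. The second moment

Let $t\in T$. Its orbit is $\{t,kt,\dots,k^{g-1}t\}$ if $\varepsilon=1$, and $B_t$ if $\varepsilon=-1$. Since $\lambda_{-x}=\overline{\lambda_x}$, we have $Y_t=\Phi(\lambda_t,\lambda_{kt},\dots,\lambda_{k^{g-1}t})$, where
$$\Phi(z_1,\dots,z_g)=\begin{cases}f_g(z_1\cdots z_g),&\varepsilon=1,\\[2pt] f_{2g}(|z_1\cdots z_g|^2),&\varepsilon=-1.\end{cases}$$
This function is bounded and continuous, and it does not depend on $n$ or $t$. Moreover,
$$\mathbb E\,\Phi(Z_1,\dots,Z_g)=\nu_{g,\varepsilon}(f). \tag{4}$$
For $\varepsilon=-1$, this is the definition of $\nu_{g,-1}$. For $\varepsilon=1$, let $V$ have law $\nu_{g,1}$. Then $Z_1\cdots Z_g$ has the law of $V^g$, whose roots $\zeta V$, for $\zeta^g=1$, all have law $\nu_{g,1}$.

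Put $X_t=Y_t-\nu_{g,\varepsilon}(f)$. Let $\Delta_n$ be the maximum of $|\mathbb E X_tX_{t'}|$ over $t,t'\in T$ with $t'\notin B_t$, or $0$ if there is no such pair. For each $n$ that has such a pair, choose one attaining the maximum.

The sets $B_t$ and $B_{t'}$ are different orbits of the group generated by $k$ and $-1$, so they are disjoint. The Lemma therefore applies to the $2g$ frequencies $k^jt$ and $k^jt'$, $0\le j<g$. With (4), it gives
$$\Delta_n\to\big(\mathbb E\,\Phi(Z_1,\dots,Z_g)-\nu_{g,\varepsilon}(f)\big)^2=0.$$
At most $2gn$ pairs have $t'\in B_t$, and $|X_t|\le2\|f\|_\infty$. Hence
$$\mathbb E\Big(\frac1n\sum_{t\in T}X_t\Big)^2\le\frac{8g\|f\|_\infty^2}{n}+\Delta_n\to0. \tag{5}$$
By (2), (3) and (5), $\mu_n(f)\to\nu_{g,\varepsilon}(f)$ in $L^2$. This proves Theorem 1. ∎

## 3. A by-product: mixtures

The proof of (5) used no property of $k$ other than $\gcd(k,n)=1$. This gives the following extension.

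**Corollary.** *Assume (L), and let $k^g\equiv\pm1\pmod n$ with $g$ fixed. Then, for every bounded continuous $f$,*
$$\mu_n(f)-\sum_{d\mid g}\ \sum_{\varepsilon=\pm1}\frac{|T_{d,\varepsilon}|}{n}\,\nu_{d,\varepsilon}(f)\to0\quad\text{in }L^2.$$

*Proof.* Each $t$ with $2t\neq0$ lies in exactly one $T_{d,\varepsilon}$. Here $d$ is the least period of $\{t,-t\}$, which divides $g$, and $\varepsilon$ is determined by $k^dt=\varepsilon t$. Apply (5) to each of these finitely many sets, and use (2). ∎

For example, take $n=4m$ and $k=2m+1$, so that $k^2=1+(m+1)n$. Then $kt=t$ for even $t$, and $kt=t+n/2$ for odd $t$. With $O(1)$ exceptions, the even $t$ lie in $T_{1,1}$ and the odd $t$ lie in $T_{2,1}$. Hence
$$\mu_n\to\tfrac12\nu_{1,1}+\tfrac12\nu_{2,1}$$
weakly in probability. This is a mixture of the kind asked for in [1, Section 5]. It also shows that $o(n^{p-1})$ cannot be replaced by $O(n^{p-1})$ in Theorem 1.

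## 4. The other two limit theorems of Bose, Mitra and Sen

### 4.1. Slowly growing shifts

**Theorem 2** ([1, Theorem 1]). *Let the $a_l$ be standard Gaussian. Suppose that $k\ge2$, $k=n^{o(1)}$ and $\gcd(k,n)=1$. Then $\mu_n$ converges weakly in probability to the uniform law $\nu$ on the circle $|z|=r$, where $r=\exp(\mathbb E\log\sqrt{E_1})$.*

*Proof.* Let $f$ be $1$-Lipschitz with $|f|\le1$, and fix an integer $H\ge1$. At most $\sum_{h\le H}(k^h-1)=o(n)$ frequencies lie in orbits of length at most $H$.

Suppose that $h=|O_t|>H$. Then $O_t$ contains no $x$ with $2x=0$, because such $x$ are fixed by $k$. By (1), the eigenvalues of this block form a regular $h$-gon of radius $\rho$, where
$$\log\rho=\frac1h\sum_{x\in O_t}\log|\lambda_x|.$$
By the Lemma, each summand has the law of $\log\sqrt{E_1}$, which has finite variance $\sigma^2$. The summands for $x$ and $x'$ are independent unless $x'=\pm x$. So $\log\rho$ has mean $\log r$ and variance at most $2\sigma^2/H$.

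Comparing the polygon with the circle gives
$$|Y_t-\nu(f)|\le\min(2,|\rho-r|)+2\pi r/H.$$
By Chebyshev's inequality, the expectation of the right side tends to $0$ as $H\to\infty$, uniformly in $n$ and in such $t$. Insert this in (2), and let first $n\to\infty$ and then $H\to\infty$. ∎

### 4.2. The spectral radius

**Theorem 3.** *Assume (M). Let $n=k^2+1$ and $q=\lfloor n/4\rfloor$, and put*
$$c_q=(8\log q)^{-1/2},\qquad d_q=\Big(\frac{\log q}{2}\Big)^{1/2}+\frac{c_q}{2}\log\frac{\pi\log q}{2}.$$
*Then, for every $x\in\mathbb R$, the spectral radius satisfies*
$$\mathbb P\big(\operatorname{sp}(M_n)\le d_q+c_qx\big)\to\exp(-e^{-x}).$$

For i.i.d. input this is [1, Theorem 4], with the same constants. It was extended to $n=k^g+1$ in [8]. The proof in [1] uses truncation, Gaussian smoothing, Bonferroni's inequalities and a sharp density approximation of Davis and Mikosch [9].

We use Lindeberg's replacement argument with an exponentially smoothed maximum instead. This device appears in Chatterjee [10], and related Gaussian approximations were applied to periodograms in [11]. It does not require identically distributed input.

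*Proof.* Fix $x$ and put $u=d_q+c_qx$. If $kt=\pm t$, then $-t=k^2t=t$. So the frequencies with $2t\ne0$ form $q$ orbits $\{\pm t_j,\pm kt_j\}$ of size four. By (1), the largest modulus of an eigenvalue in these blocks is
$$R=\max_{j\le q}|\lambda_{t_j}\lambda_{kt_j}|^{1/2}.$$
The remaining eigenvalues are $\lambda_0$ and, for even $n$, $\lambda_{n/2}$. They have second moment $1$, while $u\to\infty$. It therefore suffices to show that
$$\mathbb P(R\le u)\to\exp(-e^{-x}). \tag{6}$$

*Gaussian input.* By the Lemma, $R$ is the maximum of $q$ independent copies of $(E_1E_2)^{1/4}$. The substitution $y=u^2e^{v/u}$ gives
$$\mathbb P(E_1E_2>u^4)=\int_0^\infty e^{-y-u^4/y}\,dy=ue^{-2u^2}\int_{\mathbb R}e^{\,v/u-2u^2(\cosh(v/u)-1)}\,dv.$$
The last integrand tends to $e^{-v^2}$, and it is at most $e^{|v|-v^2}$ for $u\ge1$. So the last integral tends to $\sqrt\pi$. Also,
$$u\sim\Big(\frac{\log q}2\Big)^{1/2},\qquad 2u^2=\log q+x+\frac12\log\frac{\pi\log q}2+o(1).$$
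Hence $q\,\mathbb P(E_1E_2>u^4)\to e^{-x}$, which proves (6) for Gaussian input.

*Smoothing the event.* Regard the $\lambda_t$ as linear functions of the input vector in $\mathbb R^n$. Put $L=\log n$ and
$$F_j=\frac{|\lambda_{t_j}\lambda_{kt_j}|^2-u^4}{(1+|\lambda_{t_j}|^2+|\lambda_{kt_j}|^2)^2},\qquad W=\sum_{j\le q}e^{L^3F_j}.$$
Then $R\le u$ if and only if $\max_jF_j\le0$. Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. We have
$$H_-:=\varphi(2W)\ \le\ \mathbf 1_{\{R\le u\}}\ \le\ \varphi(W/q)=:H_+. \tag{7}$$

If $H_-\ne H_+$, then $\frac12<W<2q$, and so $|\max_jF_j|\le L^{-3}\log(2q)\le L^{-2}$.

For a standard Gaussian input vector $G$, all the $|\lambda_{t_j}|^2$ and $|\lambda_{kt_j}|^2$ are at most $2L$ with probability at least $1-1/n$. On that event the denominators of the $F_j$ are at most $25L^2$. There $H_-\neq H_+$ forces $|R^4-u^4|\le25$, and hence
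$$|R-u|\le25u^{-3}=o(c_q).$$
This has probability $o(1)$, because $(R-d_q)/c_q$ has a continuous limit law for Gaussian input. Thus
$$\mathbb E H_\pm(G)\to\exp(-e^{-x}). \tag{8}$$

*Derivative bounds.* Below, $C$ denotes constants independent of $n$. Consider the functions $Q(\xi)/(1+|\xi|^2)^m$ on $\mathbb R^4$, where $m\ge0$ and $Q$ is a polynomial of degree at most $2m$. They are bounded, and their class is closed under differentiation.

Let $\partial_l$ denote differentiation in the $l$-th input coordinate, and put $\kappa=L^5/\sqrt n$. Since $|\partial_l\lambda_t|=n^{-1/2}$ and $u^4=O(L^2)$, we get
$$|\partial_l^b(L^3F_j)|\le CL^5n^{-b/2}\le C\kappa^b\qquad(b=1,2,3).$$
The chain rule gives $|\partial_l^bW|\le C\kappa^bW$. The same inequality holds with $W$ replaced by $2W$ or $W/q$. The derivatives of $\varphi$ vanish outside $[1,2]$, so $|\partial_l^bH_\pm|\le C\kappa^b$ everywhere.

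*Replacement.* We may assume that $\delta\le1$ in (M). Expand $H_\pm$ to second order about $0$ in one coordinate $y$. Uniformly in the other coordinates, the remainder is at most
$$C\min(|\kappa y|^2,|\kappa y|^3)\le C|\kappa y|^{2+\delta}.$$
Take $G$ independent of $a$, and replace $a_l$ by $G_l$ one coordinate at a time. The expected Taylor polynomials agree at each replacement, by independence and because the first two moments match. Therefore
$$|\mathbb EH_\pm(a)-\mathbb EH_\pm(G)|\le C\kappa^{2+\delta}\sum_{l<n}\big(\mathbb E|a_l|^{2+\delta}+\mathbb E|G_l|^{2+\delta}\big)=O(L^{15}n^{-\delta/2}).$$
Together with (7) and (8), this proves (6). ∎
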